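# A short proof that dense digraphs have acyclic subgraphs of high chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(G)$ be the largest chromatic number of an acyclic subgraph of a digraph $G$. Extending a theorem of Fox, Kwan and Sudakov on tournaments, Yuster proved that $f(G)\ge n^{5/9-o(1)}s^{-14/9}$ if $G$ has $n$ vertices and bipartite independence number at most $s$. We give a short, self-contained proof of a stronger bound. The main structural argument of the earlier proofs is replaced by one extremal choice of a vertex set. The same lemmas also improve the exponent $5/9$ to $4/7$.

## 1. Introduction

Digraphs are finite and loopless, and may have 2-cycles. The chromatic number $\chi(G)$ and the independence number $\alpha(G)$ are those of the underlying graph. The bipartite independence number $\alpha^*(G)$ is the largest $s$ for which there are two disjoint $s$-sets of vertices with no arc between them.

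Addario-Berry, Havet, Linhares Sales, Reed and Thomassé [1] asked how large $f(G)$ must be in terms of $\chi(G)$. The folklore bound is $f(G)\ge\sqrt{\chi(G)}$. Settling a conjecture of Nassar and Yuster [4], Fox, Kwan and Sudakov [2] proved that every $n$-vertex tournament has $f(G)\ge n^{5/9-o(1)}$. They also found tournaments with $f(G)=O(n^{3/4}\log n)$. Yuster [5, Theorem 1.1] extended their lower bound to all $n$-vertex digraphs:

$$
\alpha^*(G)\le s\quad\Longrightarrow\quad f(G)\ge n^{5/9-o(1)}s^{-14/9}. \tag{Y}
$$

Here $s\ge1$; tournaments, which have $\alpha^*=0$, are covered by $s=1$. To my knowledge these are the best previous bounds, and [2, 5] contain the only previous proofs.

We give a short proof of the following.

**Theorem 1.** Every digraph $G$ with $n\ge3$ vertices and independence number $\alpha$ satisfies
$$f(G)\ge \tfrac17\, n^{5/9}\alpha^{-8/9}(\ln n)^{-4/9}.$$

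Splitting an independent set in half shows that $\alpha\le2\alpha^*(G)+1$. So under the hypothesis of (Y) we have $\alpha\le 3s$, and Theorem 1 gives
$$f(G)\ge \tfrac1{21}\, n^{5/9}s^{-8/9}(\ln n)^{-4/9}.$$
This implies (Y) for all $s\ge1$, with a better power of $s$ and an explicit error term.

The proof of Theorem 1 occupies Sections 2 and 3 and uses no outside results. Section 4, which is not needed for (Y), uses the same lemmas to improve the exponent of $n$. This improvement appears to be new even for tournaments.

**Theorem 2.** Every digraph $G$ with $n\ge3$ vertices and independence number $\alpha$ satisfies
$$f(G)\ge \tfrac1{13}\, n^{4/7}\alpha^{-6/7}(\ln n)^{-2/7}.$$

**What is new and what is borrowed.** We keep the plan of Fox, Kwan and Sudakov: find a large, almost acyclic set, cut its ordering into blocks, and permute each block at random.

Most of the work in [2, 5] goes into finding that set. Both papers run a process of "refinement" and "alignment" steps on link hypergraphs, and then iterate the whole process $\sqrt{\log n}$ times. In [5], missing arcs also require sets of allowed positions, exceptional vertices and the analysis of a binary tree.

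The new Lemma 4 replaces all of this. It controls only in-neighbours, which is all that the rest of the argument needs, and it makes no use of $\alpha^*$. Its branching step is in the spirit of the container method of Kleitman and Winston [3].

Lemma 3 is a layered form of the first-moment estimate of [2, 5], with a direct count in place of the Gallai–Milgram theorem used in [5]. Lemma 5 is an observation from the proof of [5, Lemma 3.2], and we include its short proof.

## 2. Three lemmas

Fix a digraph $G$ on $n\ge3$ vertices, and write
$$\alpha=\alpha(G),\qquad F=f(G),\qquad L=\ln n\ge1 .$$

Given an ordering of a vertex set $U$, call $Q\subseteq U$ **backward** if every arc with both ends in $Q$ goes from a later vertex to an earlier one. Subsets of backward sets are backward. The arcs from earlier to later vertices form an acyclic subgraph. This subgraph has a proper $F$-colouring, and each colour class is backward. Hence

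$$
\text{every ordering of $U$ has a backward set of size at least } |U|/F. \tag{1}
$$

A **shuffle** of disjoint vertex sets $V_1,\dots,V_t$, called **layers**, is the random ordering that lists $V_1$, then $V_2$, and so on, with each layer ordered uniformly and independently.

**Lemma 3.** In a shuffle, let $X$ be a set contained in the union of $h$ layers. For each integer $j\ge1$, the probability that $X$ contains a backward $j$-set is at most
$$\left(\frac{e^2\alpha h|X|}{j^2}\right)^{j}.$$

*Proof.* Fix a $j$-set $Q\subseteq X$, and build from left to right an ordering of $Q$ that makes it backward. The next vertex must have no out-neighbour among the unlisted vertices of $Q$. The candidates are therefore pairwise nonadjacent, so there are at most $\alpha$ of them. Thus at most $\alpha^j$ orderings make $Q$ backward.

Suppose $Q$ has $j_1,\dots,j_h$ vertices in the $h$ layers. Each ordering of $Q$ occurs with probability at most $1/(j_1!\cdots j_h!)$, which is at most $h^j/j!$ by the multinomial theorem. Sum over the at most $|X|^j/j!$ choices of $Q$, and use $j!\ge(j/e)^j$. ∎

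**Lemma 4.** Let $k\ge1$ be an integer, and suppose that every ordering of $W\subseteq V(G)$ has a backward $k$-set. Then there is a set $U\subseteq W$ with
$$|U|\ge\max\left\{k,\ \frac{k^2}{e^3\alpha}\right\}$$
and an ordering $\sigma$ of $U$ in which every vertex has at most $|U|L^2/k$ later in-neighbours.

*Proof.* Order $W$ uniformly at random. For $U\subseteq W$, let $p(U)$ be the probability that $U$ contains a backward $k$-set. Put $\lambda=k/L$, and choose a nonempty $U\subseteq W$ maximizing
$$p(U)/|U|^{\lambda}.$$
Write $m=|U|$. Since $p(W)=1$, maximality gives $p(U)\ge n^{-\lambda}=e^{-k}$. In particular $m\ge k$. Lemma 3 with one layer gives $p(U)\le(e^2\alpha m/k^2)^k$, so $m\ge k^2/(e^3\alpha)$.

Let $Y\subseteq U$ be nonempty. For $v\in Y$, let $N_v$ be the set of in-neighbours of $v$ in $Y$, and put $d=\min_{v\in Y}|N_v|$. Every backward set $Q$ is disjoint from some $N_v$: take $v$ to be the last vertex of $Q\cap Y$, or any vertex of $Y$ if $Q\cap Y=\emptyset$. By the union bound and maximality,
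$$
p(U)\le\sum_{v\in Y}p(U\setminus N_v)\le n\left(1-\frac dm\right)^{\lambda}p(U)\le e^{L-\lambda d/m}\,p(U).
$$
As $p(U)>0$, we get $d\le mL/\lambda=mL^2/k$.

So every nonempty induced subgraph of $G[U]$ has a vertex of in-degree at most $mL^2/k$. Repeatedly listing and deleting such a vertex gives $\sigma$. ∎

Suppose an ordering $\sigma$ of a set $U$ is cut into consecutive blocks. For $v\in U$, let $A(v)$ be the block containing $v$, and let $B(v)$ be the set of in-neighbours of $v$ that follow $v$ in $\sigma$.

**Lemma 5.** Let $\pi$ be obtained from $\sigma$ by permuting each block. If $Q\subseteq U$ is backward in $\pi$, then $Q$ is covered by at most $\alpha$ sets of the form $A(v)\cup B(v)$.

*Proof.* Scan $Q$ in the order $\pi$, selecting each vertex that has no previously selected neighbour. The selected vertices are independent, so there are at most $\alpha$ of them, and each lies in its own block $A(v)$.

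Every other $u\in Q$ has a selected neighbour $v$ that precedes it in $\pi$. Since $Q$ is backward, $u\to v$. Either $u\in A(v)$, or $u$ lies in a later block and hence $u\in B(v)$. ∎

## 3. Proof of Theorem 1

Let $k=\lceil n/F\rceil$. By (1), Lemma 4 applies to $W=V(G)$. Take the resulting $U$ and $\sigma$, and put $m=|U|\ge k$. Cut $\sigma$ into $\lceil\sqrt k\rceil\le2\sqrt k$ consecutive blocks, each of size at most $2m/\sqrt k$. Let $\pi$ be the shuffle whose layers are these blocks.

Each $A(v)$ is a single layer. Each $B(v)$ has at most $mL^2/k$ vertices, in at most $2\sqrt k$ layers. So for all these sets, Lemma 3 applies with $h|X|\le2mL^2/\sqrt k$. Put
$$y=\sqrt{\alpha m}\;k^{-1/4}L\ \ge L,\qquad j=\lceil7y\rceil\le8y .$$
Each of these at most $2n$ sets contains a backward $j$-set with probability at most
$$(2e^2/49)^j\le e^{-j}\le n^{-7}.$$
We may therefore fix $\pi$ so that none of them does.

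By Lemma 5, every backward set in $\pi$ has size at most $2j\alpha\le16\alpha y$. Using (1), then $m\ge k^2/(e^3\alpha)$, and finally $k\ge n/F$, we obtain
$$
F\ \ge\ \frac{m}{16\alpha y}\ =\ \frac{\sqrt m\,k^{1/4}}{16\,\alpha^{3/2}L}\ \ge\ \frac{k^{5/4}}{72\,\alpha^2L}\ \ge\ \frac{(n/F)^{5/4}}{72\,\alpha^2L}.
$$
Thus $F^{9/4}\ge n^{5/4}/(72\alpha^2L)$. Since $72^{4/9}<7$, Theorem 1 follows, and with it (Y). ∎

## 4. The exponent 4/7

The proof above uses one almost acyclic set and discards the rest of the digraph. To prove Theorem 2, we cover half of the vertices by such sets and interleave their blocks.

*Proof of Theorem 2.* Let $k=\lceil n/(2F)\rceil$. By (1), Lemma 4 applies to every set of at least $n/2$ vertices. Apply it repeatedly to the unused vertices. This gives disjoint sets $U_1,\dots,U_r$, with orderings $\sigma_1,\dots,\sigma_r$, whose union $U$ has more than $n/2$ vertices. Put
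$$x=e^3\alpha^2n/k^2 .$$
Since each $|U_i|\ge k^2/(e^3\alpha)$, we have $1\le\alpha r\le x$. We claim that
$$k<36x^3L^2. \tag{2}$$

Suppose not, and let $t=\lceil8x^2\rceil$. Then $t\le9x^2\le k\le|U_i|$ for all $i$. Cut each $\sigma_i$ into $t$ consecutive blocks of size at most $2|U_i|/t$. For $v\in U_i$, define $A(v),B(v)\subseteq U_i$ as before. Let $\pi$ be the shuffle of $U$ whose $\ell$-th layer is the union of the $\ell$-th blocks of $\sigma_1,\dots,\sigma_r$.

Call a nonempty set $R\subseteq U$ *small* if it has at most $\alpha$ vertices in each $U_i$. There are at most $n^{\alpha r}\le e^{xL}\le e^{k/36}$ small sets. Write $A(R)=\bigcup_{v\in R}A(v)$ and $B(R)=\bigcup_{v\in R}B(v)$. By Lemma 5, applied in each $U_i$, every backward set lies in $A(R)\cup B(R)$ for some small $R$.

For small $R$:

- $A(R)$ has at most $2\alpha n/t$ vertices, in at most $\alpha r\le x$ layers;
- $B(R)$ has at most $\alpha nL^2/k\le \alpha n/(36x^3)$ vertices, in at most $t\le 9x^2$ layers.

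In both cases Lemma 3 applies with $h|X|\le\alpha n/(4x)$. With $j=\lceil k/2\rceil$, each of these sets contains a backward $j$-set with probability at most
$$\left(\frac{e^2\alpha^2n}{xk^2}\right)^{j}=e^{-j}\le e^{-k/2}.$$
Since $k\ge36$, we have $2e^{k/36}e^{-k/2}<1$, so for some outcome of $\pi$ none of them does. Every backward set in this ordering has size at most $2(j-1)<k$. This contradicts (1), and proves (2).

Substituting for $x$ in (2) gives $k^7<36e^9n^3\alpha^6L^2$. As $36e^9<6.5^7$,
$$F\ge\frac n{2k}\ge\frac1{13}\,n^{4/7}\alpha^{-6/7}L^{-2/7}.\qquad ∎$$
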